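\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\K{{\cal K}}
\def\U{{\cal U}}
\def\O{{\cal O}}

\begin{document}

\begin{center}
{\Large \bf A short proof of Hwang's theorem on}\\
{\Large \bf base manifolds of Lagrangian fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Hwang proved that a smooth base of a fibration of a projective
irreducible symplectic manifold is a projective space. We derive this
from Matsushita's structure theorem and Mori's characterization of
projective space. Minimal rational curves determine a multi-valued
distribution on the base, and the problem is to show that it does not
branch. The branches make a constant angle in a natural metric, and
an elementary $L^2$-estimate forces this angle to be zero.
\end{abstract}

\medskip
2020MSC: 14J42, 14J45

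\section{Introduction}

All varieties are defined over the complex numbers. A {\it projective
irreducible symplectic manifold} is a simply connected projective
manifold $M$ whose space of holomorphic 2-forms is spanned by a
symplectic form $\omega$. If $\dim M=2n$, an $n$-dimensional
subvariety is {\it Lagrangian} when $\omega$ vanishes on its smooth
locus. We start from the structure theorem of Matsushita ([Ma1],
[Ma2]).

\medskip
{\bf Theorem 1.1} {\it Let $f:M\to X$ be a surjective holomorphic map
with connected fibers from a projective irreducible symplectic
manifold of dimension $2n$ to a projective manifold, with
$0<\dim X<2n$. Then $X$ is an $n$-dimensional Fano manifold of Picard
number 1, and each irreducible component of each fiber of $f$ is
Lagrangian.}

\medskip
The purpose of this paper is to give a short proof of the following
theorem of Hwang [Hw].

\medskip
{\bf Theorem 1.2} {\it Under the hypotheses of Theorem 1.1,
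$X\cong\P_n$.}

\medskip
The proof in [Hw] plays the minimal rational curves of $X$ against
the flat structure induced by $f$. If $X\not\cong\P_n$, the curves
define a non-trivial multi-valued distribution, and most of the work
concerns its branching. This requires the theory of varieties of
minimal rational tangents, the equality $b_4(X)=1$, and a long
separate argument when the distribution has rank 1. Bakker and
Schnell [BaSc] recast the proof in Hodge theory, using Matsushita's
computation of $R^if_*\O_M$ and Voisin's irreducibility theorem.
The descent of the distribution to $X$ is still their hardest step,
and the differential geometric proof of Li and Tosatti [LiTo] quotes
this step from them. All three proofs use the characterization of
$\P_n$ in [CMS].

Recently Liu [Li, Section 3] pointed out another route. One shows
that $X$ is covered by an abelian variety, as in [Op], and then
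applies [DHP]. Liu's construction of the cover uses the monodromy
groups and K\"ahler cones of the deformations of $M$, together with a
semiampleness theorem. The preprint [Op] announces the extension of
Theorem 1.2 to normal bases, with Theorem 1.2 as its last step.

\medskip
We keep Hwang's strategy and simplify it in two places. The main one
is Proposition 3.3, which says that a parallel distribution cannot
branch along a divisor to which it is tangent. This comes down to the
fact that $1/|s|$ is not square integrable on a disc, and it settles
the descent in every rank at once. The other is Proposition 4.1. Its
counterparts in [BaSc, Section 2] and [LiTo, Theorem 1.3] concern
general minimal rational curves. A direct image of currents treats
the special curves as well, so that Mori's original argument can
replace [CMS].

Besides Theorem 1.1 and the facts from Mori's theory recalled in
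Section 2, only textbook results are used. We need neither the higher
direct images of $\O_M$, nor degenerations of Hodge structures, nor
deformations of $M$. Of the structure of the singular fibers we use
only their dimension and connectedness.

\medskip
Section 2 concerns Fano manifolds alone and Section 3 concerns the
fibration alone. In Section 4 we show that minimal rational curves
define a parallel subbundle. In Section 5 we descend it to $X$ and
prove Theorem 1.2.

\section{Results on minimal rational curves}

Everything in this section is known. Let $X$ be an $n$-dimensional
Fano manifold and let $X_o\subset X$ be a dense Zariski open subset.
Recall that $X$ is simply connected. A rational curve is {\it free}
if the pull-back of $T(X)$ to its normalization is
$\bigoplus\O(a_i)$ with all $a_i\geq0$. Let $d$ be the least
anticanonical degree of a free rational curve. A {\it minimal family}
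will mean a connected component $\K$ of the space of free rational
curves of degree $d$ that meet $X_o$. It comes with a universal
$\P_1$-bundle and an evaluation map
$$\rho:\U\longrightarrow\K,\qquad \mu:\U\longrightarrow X.$$
For a fiber $C$ of $\rho$, put $r(C):=\dim H^0(C,\mu^*T^*(X))$. This
is the number of $a_i$ equal to zero. For $u\in C$, let
$$F_u\subset T_{\mu(u)}(X)$$
be the fiber at $u$ of $\bigoplus_{a_i>0}\O(a_i)$. Then $F_u$ has
codimension $r(C)$, and evaluation at $u$ identifies
$H^0(C,\mu^*T^*(X))$ with the annihilator of $F_u$. For $x\in X$, put
$$V_x:=\{(u,u')\in\U\times\U:\ \mu(u)=x,\ \rho(u)=\rho(u')\}.$$

\medskip
{\bf Proposition 2.1} {\it Minimal families exist, and each has the
following properties.

(1) $\K$ is a quasi-projective manifold and $\mu$ is a submersion.

(2) At a point $(u,u')\in V_x$ with $u\neq u'$, the differential of
the map $V_x\to X$, $(u,u')\mapsto\mu(u')$, has image $F_{u'}$.

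(3) For $x$ in a dense Zariski open subset of $X_o$, the manifold
$V_x$ is compact.}

\medskip
See [Ko, II.2, II.3 and V.1]. The image in (2) consists of the values
at $u'$ of the sections of $\mu^*T(X)|_C$ that vanish at $u$.
Statement (3) holds because all rational curves of degree $\leq d$
through a general point are free, so those of degree $d$ cannot
break.

\medskip
{\bf Proposition 2.2} (Mori) {\it If $r(C)=0$ for every member $C$ of
every minimal family, then $X\cong\P_n$.}

\medskip
This is what the last part of the proof of Hartshorne's conjecture in
[Mo, Section 3] establishes; see also [Ko, V.3]. We recall the
argument for $n\geq2$. By bend-and-break $d\leq n+1$, so all members
have splitting type $\O(2)\oplus\O(1)^{n-1}$. For general $x$, the
tangent map from a component of $\mu^{-1}(x)$ to $\P T_x(X)$ is then
\'etale, hence an isomorphism. The corresponding component of $V_x$
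is the blow-up of $\P_n$ at a point. It induces a morphism
$\P_n\to X$ that is \'etale outside this point, hence \'etale, hence
an isomorphism. Proposition 2.2 is also a special case of the much
stronger [CMS, Corollary 0.4].

\section{Results on the metric of a Lagrangian fibration}

From now on, $f:M\to X$ is as in Theorem 1.1, $X_o$ is its set of
regular values, and $M_x:=f^{-1}(x)$. Fix a K\"ahler form $\kappa$ on
$M$.

For any $x\in X$ and $\alpha\in T^*_x(X)$, define a section
$v_\alpha$ of $T(M)|_{M_x}$ by $\omega(v_\alpha,\cdot)=f^*\alpha$.
Suppose that $x\in X_o$. As $M_x$ is Lagrangian, the $v_\alpha$ are
tangent to $M_x$ and trivialize its tangent bundle, so $M_x$ is an
abelian variety. Dually, there is an isomorphism
$$T_x(X)\longrightarrow H^0(M_x,\Omega^1_{M_x}),\quad
\xi\mapsto\theta_\xi,\qquad\mbox{where }\
\theta_\xi(v_\alpha)=\alpha(\xi).$$
If $x_1,\dots,x_n$ are local coordinates on $X_o$, then locally on
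$f^{-1}(X_o)$ we can write
$$\omega=\sum_j\theta_j\wedge f^*dx_j, \eqno(*)$$
where the 1-form $\theta_j$ restricts to
$\theta_{\partial/\partial x_j}$ on the fibers. Define a Hermitian
metric on $X_o$ by
$$h(\xi,\eta):=\int_{M_x}i\,\theta_\xi\wedge\bar\theta_\eta\wedge
\kappa^{n-1},\qquad \|\xi\|^2:=h(\xi,\xi).$$
This is the special K\"ahler metric of [DoWi] and [Fr].

We identify the real vector space $T_x(X)$ with $H^1(M_x,\R)$ by
$\xi\mapsto[\theta_\xi+\bar\theta_\xi]$. The Gauss--Manin connection
then becomes a flat connection on the real vector bundle $T(X_o)$.
The word {\it parallel} always refers to this connection or to its
pull-backs.

\medskip
{\bf Lemma 3.1} {\it Let $E$ be a parallel complex subbundle of a
pull-back of $T(X_o)$. Then its $h$-orthogonal complement $E^\perp$
and the orthogonal projection onto $E$ are parallel.}

\medskip
{\it Proof}. The form $2\,{\rm Im}\,h$ corresponds to the pairing
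$\int_{M_x}a\wedge b\wedge\kappa^{n-1}$ on $H^1(M_x,\R)$, so it is
parallel. For a complex subspace, the orthogonal complements with
respect to $h$ and ${\rm Im}\,h$ agree. $\Box$

\medskip
We need two estimates for $h$ near $X\setminus X_o$. The first is
[LiTo, Proposition 3.1], where it is deduced from the collapsing of
Ricci-flat metrics. It also has a direct proof.

\medskip
{\bf Lemma 3.2} {\it (1) Given a Hermitian metric $|\cdot|$ on $X$,
there is $c>0$ with $\|\xi\|\geq c|\xi|$ for all $\xi\in T(X_o)$.

(2) Let $\pi:W\to X$ be a holomorphic map from a domain
$W\subset{\bf C}^n$ whose image meets $X_o$. For every holomorphic
vector field $\eta$ on $W$, the function $\|d\pi(\eta)\|$, defined
almost everywhere, is locally square integrable on $W$.}

\medskip
{\it Proof}. (1) Since $M$ is compact, there is a constant $c_1$ such
that $|v_\alpha|_\kappa\leq c_1$ whenever $|\alpha|=1$. From
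$\theta_\xi(v_\alpha)=\alpha(\xi)$ we get
$|\xi|\leq c_1|\theta_\xi|_\kappa$ at each point of $M_x$. Therefore
$$|\xi|^2\int_{M_x}\kappa^n\ \leq\
c_1^2\int_{M_x}|\theta_\xi|^2_\kappa\,\kappa^n\ =\ nc_1^2\|\xi\|^2,$$
and $\int_{M_x}\kappa^n$ does not depend on $x\in X_o$.

(2) By $(*)$, the fiber integral of
$\omega\wedge\bar\omega\wedge\kappa^{n-1}$ over $X_o$ is the form
$$\Omega=i\sum_{j,k}h(\partial/\partial x_j,\partial/\partial x_k)\,
dx_j\wedge d\bar x_k.$$
Let $\epsilon$ be the Euclidean K\"ahler form on $W$ and let
$K\subset W$ be compact. With $K_o:=K\cap\pi^{-1}(X_o)$, we have
$$\int_{K_o}\pi^*\Omega\wedge\epsilon^{n-1}=\int_{K_o\times_XM}
\omega\wedge\bar\omega\wedge\kappa^{n-1}\wedge\epsilon^{n-1}.$$
On the right, a smooth form on $W\times M$ is integrated over a
relatively compact part of the $2n$-dimensional analytic subset
$W\times_XM$. Analytic sets have locally finite volume, so the
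integral is finite. Thus the Euclidean trace of $\pi^*h$ is
integrable on $K$, which gives (2). $\Box$

\medskip
The next proposition is the key to the proof.

\medskip
{\bf Proposition 3.3} {\it Let $W$ be a polydisc about $0$ with
coordinates $(s,w)\in{\bf C}\times{\bf C}^{n-1}$. Put $R:=\{s=0\}$
and $\tau(s,w):=(\zeta s,w)$, where $\zeta$ is a primitive $m$-th
root of unity. Suppose that $\pi:W\to X$ is given in a chart of $X$
by $\pi(s,w)=(s^m,w)$, and that $\pi(W\setminus R)\subset X_o$. Let
$E\subset T(W)$ be a holomorphic subbundle such that

(i) over $W\setminus R$, where $d\pi$ identifies $T(W)$ with
$\pi^*T(X)$, $E$ is parallel;

(ii) $E|_R\subset T(R)$.

\noindent Then $\tau_*E=E$.}

\medskip
{\it Proof}. Since $\pi\circ\tau=\pi$, the subbundle $E':=\tau_*E$ is
also parallel over $W\setminus R$. Let $P$ and $P'$ be the orthogonal
projections onto $E$ and $E'$, and let $\delta$ be the operator norm
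of $(1-P')P$. Then $\delta^2$ is the largest eigenvalue of
$P(1-P')P$, which is parallel by Lemma 3.1. Hence $\delta$ is
constant on $W\setminus R$. We must show that $\delta=0$.

Choose a holomorphic frame $\xi_1,\dots,\xi_k$ of $E$ near $0$. By
(ii), and because $\tau$ is the identity on $R$, the vector fields
$\xi_j$ and $\tau_*\xi_j$ agree along $R$. So
$$\xi_j-\tau_*\xi_j=s\,\eta_j$$
for some holomorphic vector fields $\eta_j$. Moreover $d\pi$ is
injective on $T(R)$, so the vectors $d\pi(\xi_j)$ are linearly
independent at $0$. By Lemma 3.2 (1), there is a constant $c_2$ such
that, at all points of $W\setminus R$ near $0$, every vector
$\xi=\sum b_j\xi_j$ with $\|\xi\|=1$ has $|b_j|\leq c_2$ for all $j$.
Since $1-P'$ kills $\tau_*\xi_j$, we have
$(1-P')\xi=s\sum b_j(1-P')\eta_j$. Taking the supremum over such
$\xi$ gives
$$\frac{\delta}{|s|}\ \leq\ c_2\sum_j\|d\pi(\eta_j)\|.$$
The right hand side is square integrable near $0$ by Lemma 3.2 (2),
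while $1/|s|$ is not. Hence $\delta=0$. $\Box$

\section{Minimal rational curves on the base manifold}

Fix a minimal family $\K$ for the pair $X_o\subset X$ of Section 3,
and put $\U_o:=\mu^{-1}(X_o)$. By definition, every fiber of $\rho$
meets $\U_o$.

\medskip
{\bf Proposition 4.1} {\it The number $r=r(C)$ is the same for all
fibers $C$ of $\rho$. The spaces $F_u$ form an algebraic subbundle
$F\subset\mu^*T(X)$, which is parallel over $\U_o$.}

\medskip
As $\mu$ is a submersion, ${\cal M}:=\U\times_XM$ is a manifold. Let
$g:{\cal M}\to\U$ be the projection. For a fiber $C$ of $\rho$, let
$M_C:=g^{-1}(C)$ with its reduced structure. It is projective and
connected, but may be singular.

We first prove a lemma. The group action in its proof is the one used
in [Hw, Proposition 3.4]. The map to the Picard variety is the
classical device behind the Nishi--Matsumura theorem (cf. [Br]).

\medskip
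{\bf Lemma 4.2} {\it Let $u\in C\cap\U_o$ and $x=\mu(u)$, and
identify $g^{-1}(u)$ with $M_x$. Then the restriction map
$H^1(M_C,\R)\to H^1(M_x,\R)$ has rank at least $2r(C)$.}

\medskip
{\it Proof}. Locally, $M_C$ is cut out of $C\times M$ by $n$
equations, so its components have dimension at least $n+1$. Its
fibers over $C$ have dimension $n$. Hence the part of $M_C$ lying
over $X_o$ is dense.

Let $G$ be the identity component of the group of automorphisms of
$M_C$ over $C$. It is an algebraic group. A connected linear subgroup
of $G$ acts trivially on the fibers over $X_o$, which are abelian
varieties, and so it is trivial. By Chevalley's structure theorem,
$G$ is an abelian variety. Each $\alpha\in H^0(C,\mu^*T^*(X))$ gives
a holomorphic vector field $(0,v_\alpha)$ along
$M_C\subset C\times M$. It is tangent to $M_C$ over $X_o$, hence
everywhere, and its flow lies in $G$. Thus the orbit $A\subset M_x$
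of a point of $M_x$ is an abelian variety of dimension at least
$r(C)$.

Take an ample line bundle $L$ on $M_C$. Its pull-back by the action
$G\times M_C\to M_C$ is a family of line bundles on $G$ parametrized
by $M_C$. It defines a morphism $\phi$ from $M_C$ to a component $J$
of ${\rm Pic}(G)$. Up to translation, $\phi|_A$ is the composite
$$A\longrightarrow{\rm Pic}^0(A)\longrightarrow{\rm Pic}^0(G)$$
of the isogeny given by $L|_A$ and the dual of the surjection
$G\to A$. So $\phi|_A$ is a finite map of complex tori, and
$H^1(J,\R)\to H^1(A,\R)$ is surjective. This surjection factors
through the restriction map in the statement. $\Box$

\medskip
{\it Proof of Proposition 4.1}. Fix a fiber $C$ of $\rho$ and put
$r=r(C)$. Choose a small connected analytic neighborhood $B\subset\K$
of $\rho(C)$, and write $\U_B:=\rho^{-1}(B)$ and
${\cal M}_B:=g^{-1}(\U_B)$. By semicontinuity, we may assume that
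$r(C')\leq r$ for all fibers $C'$ over $B$. Since $\rho\circ g$ is
proper, we may also assume that $H^1({\cal M}_B,\R)\to H^1(M_C,\R)$
is surjective. For $u\in\U_B\cap\U_o$, let
$$I_u\subset H^1(M_{\mu(u)},\R)=T_{\mu(u)}(X)$$
be the image of $H^1({\cal M}_B,\R)$. These spaces form a parallel
real subbundle $I$ over the connected manifold $\U_B\cap\U_o$. By
Lemma 4.2, its real rank is at least $2r$.

We claim that $I_u\subset F_u^\perp$. Let $\eta\in I_u$ be the class
of the restriction of a smooth closed real 1-form $\beta$ on
${\cal M}_B$. Consider the closed current
$$\lambda:=g_*(\beta\wedge\omega\wedge\kappa^{n-1})$$
on $\U_B$. The form in parentheses has components of types $(n+1,n)$
and $(n+2,n-1)$, and $g_*$ lowers types by $(n,n)$. So the second
component has zero direct image, and $\lambda$ has type $(1,0)$.
Being closed, $\lambda$ is a holomorphic 1-form on all of $\U_B$.
Over $\U_o$, formula $(*)$ gives
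$$\lambda=\sum_j\Big(\int_{M_x}\beta\wedge\theta_j\wedge
\kappa^{n-1}\Big)\,\mu^*dx_j.$$
Since $\mu$ is a submersion, $\mu^*T^*(X)$ is a subbundle of
$T^*(\U)$. By continuity, $\lambda$ is a section of this subbundle
over all of $\U_B$. Restricting it to the fiber of $\rho$ through
$u$, we see that its value at $u$ annihilates $F_u$. By the last
formula, this value is $i\,h(\cdot,\eta)$. The claim follows.

Now $F_u^\perp$ has real dimension at most $2r$, so $I_u=F_u^\perp$
and $r(C')=r$ for all $C'$ over $B$. As $\K$ is connected, $r(C)$ is
constant. By Grauert's base change theorem, $F$ is an algebraic
subbundle. Finally, $I=F^\perp$ is a parallel complex subbundle, so
$F=I^\perp$ is parallel by Lemma 3.1. $\Box$

\section{Use of the compactness of the family of curves through a
general point}

We keep the notation of Section 4 and show that $F$ descends to $X$.

\medskip
{\bf Proposition 5.1} {\it There are a Zariski closed subset
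$S\subset X$ of codimension at least 2 and an algebraic subbundle
$E\subset T(X\setminus S)$ such that $F=\mu^*E$ outside
$\mu^{-1}(S)$.}

\medskip
{\it Proof}. Consider the morphism $u\mapsto F_u$ from $\U$ to the
Grassmann bundle of $T(X)$, and let $Z$ be the closure of its image.
Since $F$ is parallel, this morphism is locally constant on
$\mu^{-1}(x)$ for $x\in X_o$. So the irreducible variety $Z$ is
generically finite over $X$. Let $\pi:Y\to X$ be the normalization of
$X$ in the function field of $Z$. As $\U$ is smooth, $\mu$ factors as
$$\U\stackrel{\nu}{\longrightarrow}Y
\stackrel{\pi}{\longrightarrow}X,$$
with $\nu$ dominant. Choose a dense Zariski open subset
$X_1\subset X_o$ such that $Y_1:=\pi^{-1}(X_1)$ is \'etale over
$X_1$, lies in $\nu(\U)$, and coincides with the part of $Z$ over
$X_1$. The tautological bundle is then a subbundle $E$ of
$\pi^*T(X_1)=T(Y_1)$ with $\nu^*E=F$. It is parallel, because $\nu$
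has local sections over $Y_1$. By construction,
$$d\pi(E_y)\neq d\pi(E_{y'})\quad\mbox{for distinct }y,y'\in Y_1
\mbox{ with }\pi(y)=\pi(y'). \eqno(**)$$
Since $Y$ is normal, $E$ extends to a subbundle of the tangent bundle
over a smooth open subset of $Y$ whose complement has codimension at
least 2. It therefore suffices to show that $\pi$ is an isomorphism.

Suppose that it is not. Since $X$ is smooth and simply connected,
purity of the branch locus shows that $\pi$ is ramified along a prime
divisor $R\subset Y$. A general point of $R$ has a polydisc
neighborhood $W$ on which $E$ is a subbundle, such that
$W\setminus R\subset Y_1$, $R\cap W=\{s=0\}$ and $\pi(s,w)=(s^m,w)$
with $m\geq2$. By $(**)$, we have $\tau_*E\neq E$ in the notation of
Proposition 3.3. By that proposition, $E$ is not tangent to $R$. Thus
$E$ has a local holomorphic section $\xi$ that is transversal to $R$
at some point of $R\cap W$. A small flow box $W'\subset W$ around
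this point is a union of integral discs of $\xi$, each of which meets
$R$.

Choose $u'\in\U$ such that $\nu(u')\in W'\setminus R$ and $\mu(u')$
lies in the open set of Proposition 2.1 (3). Choose $u\neq u'$ on the
same fiber of $\rho$, so close to $u'$ that $x:=\mu(u)$ also lies in
that open set. Then $V_x$ is compact, and the image of
$$e:V_x\longrightarrow Y,\qquad e(u_1,u_2):=\nu(u_2),$$
is a closed subvariety of $Y$. By Proposition 2.1 (2), the image of
$de$ is the fiber of $E$ at all points near $(u,u')$. By the constant
rank theorem, $e(V_x)$ contains a germ of a submanifold $\Sigma$
through $\nu(u')$ with $T(\Sigma)=E|_\Sigma$. Since $\xi$ is tangent
to $\Sigma$, the integral disc through $\nu(u')$ has a non-empty open
subset in $e(V_x)$. Hence the whole disc lies in $e(V_x)$.

It follows that $\nu(u_2)\in R\cap W$ for some $u_2\in\U$. But $d\pi$
is not surjective at any point of $R\cap W$, while
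$d\mu=d\pi\circ d\nu$ is surjective at $u_2$ by Proposition 2.1 (1).
This is a contradiction. $\Box$

\medskip
{\it Proof of Theorem 1.2}. Let $\K$ be any minimal family, and let
$r$, $S$ and $E$ be given by Propositions 4.1 and 5.1. Suppose that
$r>0$. The line bundle $\det(T(X\setminus S)/E)$ extends to a line
bundle $L$ on $X$. As $\mu$ is a submersion, $\mu^{-1}(S)$ has
codimension at least 2 in $\U$, so a general fiber $C$ of $\rho$
misses it. On $C$ the quotient $\mu^*T(X)/F$ is trivial, so $\mu^*L$
has degree 0 on $C$. Since $X$ is Fano of Picard number 1, we have
${\rm Pic}(X)\cong{\bf Z}$, and $L$ is trivial.

The surjection $\bigwedge^rT(X\setminus S)\to L|_{X\setminus S}$ is
therefore a non-zero holomorphic $r$-form, and it extends to $X$ by
Hartogs' theorem. But $h^0(X,\Omega^r_X)=h^r(X,\O_X)=0$ by Hodge
symmetry and Kodaira vanishing. This contradiction shows that $r=0$.
Thus $r(C)=0$ for every member of every minimal family, and
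$X\cong\P_n$ by Proposition 2.2. $\Box$

\bigskip
\bigskip
{\bf References}

\medskip

[BaSc] Bakker, B. and Schnell, C.: A Hodge-theoretic proof of Hwang's
theorem on base manifolds of Lagrangian fibrations. arXiv:2311.08977

[Br] Brion, M.: Some basic results on actions of nonaffine algebraic
groups. In {\it Symmetry and spaces}, Progr. Math. {\bf 278},
Birkh\"auser, 2010

[CMS] Cho, K., Miyaoka, Y. and Shepherd-Barron, N.: Characterizations
of projective space and applications to complex symplectic manifolds.
Adv. Stud. Pure Math. {\bf 35} (2002) 1--88

[DHP] Demailly, J.-P., Hwang, J.-M. and Peternell, T.: Compact
manifolds covered by a torus. J. Geom. Anal. {\bf 18} (2008) 324--340

[DoWi] Donagi, R. and Witten, E.: Supersymmetric Yang--Mills theory
and integrable systems. Nuclear Phys. B {\bf 460} (1996) 299--334

[Fr] Freed, D.: Special K\"ahler manifolds. Comm. Math. Phys.
{\bf 203} (1999) 31--52

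[Hw] Hwang, J.-M.: Base manifolds for fibrations of projective
irreducible symplectic manifolds. Invent. Math. {\bf 174} (2008)
625--644 (arXiv:0711.3224)

[Ko] Koll\'ar, J.: {\it Rational curves on algebraic varieties}.
Springer Verlag, 1996

[Li] Liu, Z.: Smoothness criterion for Fano orbifolds and bases of
Lagrangian fibrations. preprint (arXiv:2610.20496)

[LiTo] Li, Y. and Tosatti, V.: Special K\"ahler geometry and
holomorphic Lagrangian fibrations. C. R. Math. {\bf 362}, Special
Issue S1 (2024) 171--196 (arXiv:2308.10553, whose numbering we use)

[Ma1] Matsushita, D.: On fibre space structures of a projective
irreducible symplectic manifold. Topology {\bf 38} (1999) 79--83;
Addendum, Topology {\bf 40} (2001) 431--432

[Ma2] Matsushita, D.: Equidimensionality of Lagrangian fibrations on
holomorphic symplectic manifolds. Math. Res. Lett. {\bf 7} (2000)
389--391

[Mo] Mori, S.: Projective manifolds with ample tangent bundles. Ann.
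of Math. {\bf 110} (1979) 593--606

[Op] OpenAI: Projective-space bases of Lagrangian fibrations.
preprint, September 2026 (github.com/openai/math)

\end{document}
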